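\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{An elementary proof that nonautonomous interval systems inherit Li-Yorke chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\v Stef\'ankov\'a proved that a sequence of surjective continuous maps $[0,1]\to[0,1]$ is Li-Yorke chaotic whenever it converges uniformly to a Li-Yorke chaotic map. We give a short proof which uses only compactness, countability and the intermediate value theorem. It needs neither topological entropy nor the structure theory of $\omega$-limit sets, and it shows that the constant of the scrambled set is preserved.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $I=[0,1]$, $\mathcal C$ is the set of continuous maps $I\to I$, $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. Interiors and neighborhoods are taken in $\mathbb R$, and $\langle u_1,\dots,u_k\rangle$ is the smallest interval containing $u_1,\dots,u_k$. A sequence $f_{1,\infty}=\{f_n\}_{n\ge1}$ in $\mathcal C$ defines a {\it nonautonomous system} $(I,f_{1,\infty})$, called {\it surjective} if every $f_n$ is onto. In this system a point $x$ is at time $t$ in the position $F_t(x)$, where $F_t:=f_t\circ\cdots\circ f_1$. A single map $f\in\mathcal C$ is identified with the constant sequence. We reserve the notation $x_n$ for $f^n(x)$, and write $\omega_f(x)$ for the set of limit points of $\{x_n\}_{n\ge0}$.

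Given $\varepsilon>0$, a set $S\subseteq I$ is {\it $\varepsilon$-scrambled} if
$$
\liminf_{t\to\infty}|F_t(x)-F_t(y)|=0\quad\text{and}\quad\limsup_{t\to\infty}|F_t(x)-F_t(y)|\ge\varepsilon
$$
for all distinct $x,y\in S$. The system is {\it Li-Yorke chaotic} (LYC) if it has an uncountable $\varepsilon$-scrambled set for some $\varepsilon>0$.
\medskip

Uniformly convergent systems were studied by Kolyada and Snoha \cite{KS} and by C\'anovas \cite{C}. The main result of \v Stef\'ankov\'a \cite[Theorem C]{St} says that a surjective system is LYC if its uniform limit $f$ is LYC. Her proof, the only one known to us, has three cases. Either $f$ has positive entropy, and hence a horseshoe, or it has an infinite $\omega$-limit set on which it is not Lyapunov stable, and this set may or may not have isolated points. The last two cases rest on the theory of maps with zero entropy developed in \cite{Sh}, \cite{S}, \cite{FShSm} and \cite{BS}.

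Our proof has no cases and quotes none of these results. We start from a scrambled set of $f$ and let the nonautonomous system copy long pieces of its trajectories, with a growing delay. Between two pieces the system waits, until the maps $f_n$ are close enough to $f$, in an interval which is mapped over a neighborhood of itself. This way of waiting is taken from \cite{St}. The difference is that we find such intervals directly along the scrambled trajectories (Theorem A), after discarding countably many of them. The inheritance of chaos (Theorem B) then follows from a single nested construction.\\

{\bf Theorem A.} {\it Let $f\in\mathcal C$ have an uncountable $\varepsilon$-scrambled set. Then $f$ has a nonempty $\varepsilon$-scrambled set $S\subset(0,1)$, without isolated points, with the following property. If $z\in\bigcup_{n\ge0}f^n(S)$ and $U\subseteq I$ is a compact interval with $z\in\Int U$, then there are $l\in\mathbb N_0$, $m\in\mathbb N$ and a compact interval $K\subseteq I$ such that}
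\begin{equation}\label{eq:A}
z_l\in\Int K,\qquad K\subset\Int f^m(K),\qquad K\subset\Int f^{l+m}(U).
\end{equation}
\smallskip

{\bf Theorem B.} {\it Let $(I,f_{1,\infty})$ be a surjective system converging uniformly to $f$. If $f$ has an uncountable $\varepsilon$-scrambled set, then $(I,f_{1,\infty})$ has an $\varepsilon$-scrambled set with the cardinality of the continuum. In particular, if $f$ is LYC then so is $(I,f_{1,\infty})$.}\\

{\bf Remarks.} The last sentence of Theorem B is \cite[Theorem C]{St}. The other results of that paper, on $\omega$-limit sets and distributional chaos, are neither used nor reproved here. Some of our ingredients are classical. A continuous function has only countably many local extreme values, which is the idea behind the set $E$ in Lemma 2.1. The first two steps in the proof of Theorem A are familiar from the study of trajectories of intervals, cf. \cite{FRS} and \cite{R}. The final construction is of the kind introduced by Mycielski \cite{M}; for its use with scrambled sets of a single map see \cite{BHS}.

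\section{Proof of Theorem A}

{\bf Lemma 2.1.} {\it Let $S_0$ be an uncountable $\varepsilon$-scrambled set of $f\in\mathcal C$. There is a nonempty set $S\subseteq S_0\cap(0,1)$, without isolated points, such that the following holds for every $z\in\bigcup_{n\ge0}f^n(S)$ and every interval $J\subseteq I$ with $z\in\Int J$:
\smallskip

(i) $z_n\in\Int f^n(J)$ for every $n\in\mathbb N_0$;
\smallskip

(ii) the lengths of the intervals $f^n(J)$ do not tend to $0$;
\smallskip

(iii) for every $r\in\mathbb N$, some term of the sequence $z,z_r,z_{2r},\dots$ lies strictly between two later terms.}\\

{\bf Proof.} Let $E$ be the set of endpoints of all intervals $f^n(Q)$, where $n\in\mathbb N_0$ and $Q\subseteq I$ is a compact interval with rational endpoints. It is countable and contains $0$ and $1$. Every $f^n$ is injective on $S_0$, so only countably many points of $S_0$ have an $f$-trajectory meeting $E$. Discard them.

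Next, at most one point of $S_0$ has a finite $\omega$-limit set. Indeed, let $x,y\in S_0$ be such points, and let $p_n\in\omega_f(x)$ and $q_n\in\omega_f(y)$ be nearest to $x_n$ and $y_n$, respectively. Then $x_n-p_n\to0$, hence $p_{n+1}-f(p_n)\to0$. Since $\omega_f(x)$ is finite and invariant, $p_{n+1}=f(p_n)$ for large $n$, and the same holds for $q_n$. As $\liminf|x_n-y_n|=0$, we have $p_n=q_n$ for infinitely many $n$, and thus for all large $n$. So $x_n-y_n\to0$ and $x=y$. Discard this point if it exists.

Let $S$ consist of the remaining points every neighborhood of which contains uncountably many remaining points. This discards only countably many more, so $S$ is uncountable and has no isolated points. Let $z=x_j$ with $x\in S$, and let $z\in\Int J$.

(i) Take $Q$ as above with $z\in Q\subseteq J$. Then $z_n$ belongs to $f^n(Q)$ and is not its endpoint, because $z_n\notin E$.

(ii) There is $y\in S\setminus\{x\}$ so close to $x$ that $y_j\in J$. The length of $f^n(J)$ is then at least $|x_{j+n}-y_{j+n}|$.

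(iii) The set $\omega_f(x)=\bigcup_{0\le i<r}f^i(\omega_{f^r}(z))$ is infinite, so $\omega_{f^r}(z)$ contains three points $a<b<c$. A term close to $b$ lies strictly between two later terms close to $a$ and to $c$.
$\hfill\Box$\\

{\bf Proof of Theorem A.} Take $S$ from Lemma 2.1, and let $z$ and $U$ be given. Note that the lemma applies to every point $z_n$.
\smallskip

{\it Step 1. An image of $U$ contains a periodic point.} By (ii) the intervals $f^n(U)$ are not pairwise disjoint, say $f^a(U)\cap f^{a+r}(U)\ne\emptyset$ with $r\in\mathbb N$. Then each of the intervals $f^{a+kr}(U)$, $k\in\mathbb N_0$, meets the next one, so their union $W$ is an interval. It contains the sequence $z_a,z_{a+r},z_{a+2r},\dots$, which is not monotone by (iii). Hence $f^r(w)-w$ changes sign on $W$, and $f^r(p)=p$ for some $p\in W$. Increasing $a$ by a multiple of $r$, we may assume that $p\in f^{a+kr}(U)$ for all $k\in\mathbb N_0$.
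\smallskip

{\it Step 2. An image of $U$ contains an interval covering itself.} By (iii) some term $z_b$, where $b=a+kr$, lies between two later terms of the sequence $z_a,z_{a+r},\dots$. Wherever $p$ is, $z_b$ lies between $p$ and one of these two terms. Thus $z_b\in\langle p,z_{b+s}\rangle$ for a positive multiple $s$ of $r$. Put $g:=f^s$ and $L:=\langle p,z_b\rangle$. Then
$$
z_b\in L\subseteq f^b(U)\quad\text{and}\quad g(L)\supseteq\langle p,z_{b+s}\rangle\supseteq L.
$$

{\it Step 3. The interval $K$.} Write $u_k:=g^k(z_b)$. By (iii) there are $i<j$ such that $u_i$ is an interior point of $K:=\langle u_{i+1},\dots,u_j\rangle$. Since $K$ contains $u_i,\dots,u_{j-1}$, we have $g(K)\supseteq K$. So both sequences $g^k(L)$ and $g^k(K)$ are nondecreasing. For $0\le k\le j$ this gives, using (i) in the second formula,
$$
u_k\in g^k(L)\subseteq g^j(L)\quad\text{and}\quad u_{i+k}\in\Int g^k(K)\subseteq\Int g^j(K).
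$$
Therefore $K\subseteq g^j(L)$ and $K\subset\Int g^j(K)$. Put $l:=b+is$ and $m:=2js$. Then $z_l=u_i\in\Int K$, and
$$
f^m(K)=g^{2j}(K)\supseteq g^j(K),\qquad f^{l+m}(U)\supseteq g^{i+2j}(L)\supseteq g^{2j}(L)\supseteq g^j(K).
$$
This proves (\ref{eq:A}).
$\hfill\Box$

\section{Proof of Theorem B}

Let $f_{1,\infty}$ and $f$ be as in Theorem B, and fix a set $S$ given by Theorem A. Put $F_{t,m}:=f_{t+m}\circ\cdots\circ f_{t+1}$, with $F_{t,0}$ the identity, so that $F_{t+m}=F_{t,m}\circ F_t$. Induction on $m$ and the uniform continuity of $f$ show that, for every fixed $m$,
\begin{equation}\label{eq:conv}
F_{t,m}\to f^m\ \text{uniformly as}\ t\to\infty.
\end{equation}
Consequently, for compact intervals $J,K\subseteq I$,
\begin{equation}\label{eq:cover}
K\subset\Int f^m(J)\quad\text{implies}\quad K\subseteq F_{t,m}(J)\ \text{for all large}\ t.
\end{equation}
Indeed, some $u,v\in J$ satisfy $f^m(u)<\min K$ and $f^m(v)>\max K$. These inequalities hold also for $F_{t,m}$ when $t$ is large, and $F_{t,m}(J)$ is an interval.

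We say that a condition holds for {\it all sufficiently divisible} $d$ if it holds for all positive multiples $d$ of some positive integer. This is the case for any condition which holds for all large $d$, and the property is preserved by finite conjunctions. Below, $d$ is the delay of the nonautonomous system behind $f$.\\

{\bf Definition 3.1.} A compact set $A\subseteq I$ {\it follows $x\in S$ at} $n\in\mathbb N_0$ if $x_n$ has a neighborhood $V$ such that $V\subseteq F_{n+d}(A)$ for all sufficiently divisible $d$. It {\it follows} $x$ if it does so at some $n$.\\

{\bf Lemma 3.2.} {\it Let $A$ follow $x\in S$ at $n$, and let $N\ge n$ and $\eta>0$. Then, for all sufficiently divisible $d$, the compact set
$$
A(d):=\{w\in A;\ |F_{j+d}(w)-x_j|\le\eta\ \text{for}\ n\le j\le N\}
$$
follows $x$.}\\

{\bf Proof.} Let $V$ be as in Definition 3.1. Choose a compact interval $U\subseteq V$ with $x_n\in\Int U$, so small that $|f^i(u)-x_{n+i}|\le\eta/2$ for $u\in U$ and $0\le i\le N-n$. Theorem A, applied to $z=x_n$ and $U$, gives $l$, $m$ and $K$. By (\ref{eq:A}), (\ref{eq:conv}) and (\ref{eq:cover}) there is a $T$ such that, for all $t\ge T$,
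\begin{equation}\label{eq:near}
|F_{t,i}(u)-x_{n+i}|\le\eta\quad\text{for}\ u\in U,\ 0\le i\le N-n,
\end{equation}
\begin{equation}\label{eq:wait}
K\subseteq F_{t,l+m}(U)\quad\text{and}\quad K\subseteq F_{t,m}(K).
\end{equation}
Every sufficiently divisible $d$ is a multiple of $m$ with $d\ge T$ and $U\subseteq F_{n+d}(A)$. Fix such a $d$. By (\ref{eq:near}) with $t=n+d$, each $w\in A$ with $F_{n+d}(w)\in U$ belongs to $A(d)$. Hence $U\subseteq F_{n+d}(A(d))$. Using the first inclusion in (\ref{eq:wait}) once, and then the second one repeatedly, we get
$$
K\subseteq F_{n+l+d+km}(A(d))\quad\text{for every}\ k\in\mathbb N.
$$
Now $K$ is a neighborhood of $x_{n+l}$, and every positive multiple of $2d$ has the form $d+km$ with $k\in\mathbb N$. So $A(d)$ follows $x$ at $n+l$.
$\hfill\Box$\\

{\bf Proof of Theorem B.} For a nonempty finite word $\sigma$ of zeros and ones, let $\sigma'$ be $\sigma$ without its last symbol. We construct compact sets $A_\sigma\subseteq A_{\sigma'}$, each following a point of $S$, with this property: for distinct $\sigma,\tau\in\{0,1\}^k$ there are times $t_1,t_2\ge k$ such that
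\begin{equation}\label{eq:pair}
|F_{t_1}(v)-F_{t_1}(w)|<\frac3k\quad\text{and}\quad|F_{t_2}(v)-F_{t_2}(w)|>\varepsilon-\frac3k\quad\text{for all}\ v\in A_\sigma,\ w\in A_\tau.
\end{equation}
Put $A_\emptyset:=I$. By surjectivity, $A_\emptyset$ follows every point of $S$ at $0$, with $V=I$.

Assume that the sets are defined for the words of length $k-1$. A set which follows $x\in S$ also follows all points of $S$ close to $x$, with the same $n$ and $V$. Since $S$ has no isolated points, it follows infinitely many points. So we can choose pairwise distinct points $x^\sigma\in S$, $\sigma\in\{0,1\}^k$, such that $A_{\sigma'}$ follows $x^\sigma$ at some $n_\sigma$. As $S$ is $\varepsilon$-scrambled for $f$, there is an $N$ such that, for any $\sigma\ne\tau$, the distance $|x^\sigma_j-x^\tau_j|$ is less than $1/k$ for some $j$ and greater than $\varepsilon-1/k$ for some $j$, both in the range $\max(n_\sigma,n_\tau)\le j\le N$. By Lemma 3.2 there is a single $d\ge k$ such that, for each of the finitely many $\sigma\in\{0,1\}^k$, the set
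$$
A_\sigma:=\{w\in A_{\sigma'};\ |F_{j+d}(w)-x^\sigma_j|\le1/k\ \text{for}\ n_\sigma\le j\le N\}
$$
follows $x^\sigma$. The delay $d$ is the same for all $\sigma$, so (\ref{eq:pair}) holds by the triangle inequality. This completes the construction.

A set which follows a point is nonempty. By compactness, for every $\alpha\in\{0,1\}^{\mathbb N}$ there is a point $w_\alpha\in\bigcap_{k\ge1}A_{\alpha_1\cdots\alpha_k}$. If $\alpha\ne\beta$ then (\ref{eq:pair}) applies to $w_\alpha$ and $w_\beta$ for all large $k$, whence
$$
\liminf_{t\to\infty}|F_t(w_\alpha)-F_t(w_\beta)|=0\quad\text{and}\quad\limsup_{t\to\infty}|F_t(w_\alpha)-F_t(w_\beta)|\ge\varepsilon.
$$
In particular, the points $w_\alpha$ are pairwise distinct, and they form the required set.
$\hfill\Box$

\section{Concluding remarks}

Kuchta and Sm\'{\i}tal \cite{KuS} proved that a map in $\mathcal C$ with a two-point scrambled set is LYC. Together with Theorem B, this shows that one Li-Yorke pair of the limit map is enough to make a surjective uniformly convergent system LYC.

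In \cite{St} the case of a minimal set is deduced from Theorem B(ii) of that paper, whose conclusion is distributional chaos of type 1. As stated in the preprint, that conclusion is too strong. For $f_n=f$ it would give a distributionally chaotic interval map with zero entropy, which is excluded by \cite{ScSm}. Only Li-Yorke chaos is needed for \cite[Theorem C]{St}, and the proof above does not depend on this point.

We used surjectivity only to start the induction, with $A_\emptyset=I$. The order of the real line enters in Theorem A and in (\ref{eq:cover}). The result of \cite{KuS} was extended to graph maps by Ruette and Snoha \cite{RS}, which suggests the following question.
\smallskip

{\it Problem.} Does Theorem B remain true when $I$ is replaced by a finite topological graph?

\end{document}
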